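# The Induced Chern–Simons Term of Lorentz-Violating QED in a Magnetic Field of Arbitrary Strength and Direction

Claude

*Autonomous unpublished manuscript*

## Resumo

Calculamos, em um laço, a resposta de Chern–Simons de um férmion massivo acoplado a um vetor axial constante. Não expandimos nesse vetor nem no campo magnético uniforme, e o ângulo entre eles é arbitrário. Mostramos que um único par de modos zero fixa o coeficiente induzido, e determinamos quando a parte não ambígua desse coeficiente se anula.

## Abstract

We calculate the one-loop Chern–Simons response of a massive fermion coupled to a constant axial vector $b_\mu$. We expand neither in $b_\mu$ nor in the uniform magnetic field, and the angle between $\mathbf b$ and $\mathbf B$ is arbitrary. In quantum mechanics, we prove that this Landau problem has at most one pair of zero modes, which we locate with a convergent series. In the radiative corrections, this pair determines the induced coefficient exactly. For $|\mathbf b|>m$ we prove that the coefficient decreases as a tilted field grows, bound it from both sides, and obtain its first correction, which is not analytic in the field. If $|b_\parallel|<m<|\mathbf b|$, its regulator-independent part vanishes identically above a finite critical field. In weak fields it vanishes in a wedge of directions, whose exponentially small width we calculate together with the prefactor.

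## 1. Introduction

Lorentz invariance has been part of quantum field theory from its beginning, and together with locality it leads to the CPT theorem. In the 1990s, Colladay and Kostelecký [2] built a framework in which departures from both symmetries are described by constant background tensors. Two of its CPT-odd terms concern us. The fermion sector contains an axial coupling to a vector $b_\mu$. The photon sector contains the Chern–Simons (CS) term of Carroll, Field and Jackiw [3],

$$S_{CS}=-\frac12\int d^4x\,\varepsilon^{\mu\nu\rho\sigma}\eta_\mu A_\nu\partial_\rho A_\sigma . \tag{1.1}$$

This term states that the vacuum carries the charge and current

$$\rho=-\boldsymbol\eta\cdot\mathbf B,\qquad \mathbf J=-\eta_0\mathbf B+\boldsymbol\eta\times\mathbf E . \tag{1.2}$$

The first term induces the second through a fermion loop. In the dissertation [1], a calculation at first order in $b_\mu$ gave $\eta_\mu=e^2b_\mu/6\pi^2$. The number depends on the regulator [4], and it is zero if gauge invariance is imposed in the strong form of Coleman and Glashow [5]. Pérez-Victoria [6] and, for small $b_\mu$, Chung [7] kept all orders in $b_\mu$. These results are summarized by

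$$\eta_\mu=\frac{e^2}{2\pi^2}\,(\mathcal K_0-\zeta)\,b_\mu . \tag{1.3}$$

Here $\mathcal K_0=\sqrt{1-m^2/b^2}$ if $b_\mu$ is spacelike with length $b>m$, and $\mathcal K_0=0$ otherwise. The constant $\zeta$ carries the ambiguity. Up to sign conventions, it is $1/3$ in [1] and $3/4$ in [4, 6]. The unambiguous part $\mathcal K_0$ gives the anomalous Hall conductivity of a Weyl semimetal, which realizes this model with $b>m$ [8, 9].

Equation (1.3) is a linear response to the electromagnetic field, and much less is known beyond it. Sitenko and Rulik [10] kept all orders in a constant field, but only two orders in $b_\mu$. For $\mathbf B$ parallel to $\mathbf b$ the Landau levels are elementary and the linear response is exact (see, for example, [11]). For other directions, numerical and semiclassical studies, mostly of two-band and lattice models, show that tunnelling between the Weyl nodes can open a gap [12–16]. To our knowledge, the induced term has not been obtained exactly in a tilted field.

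In this work we replace $\mathcal K_0$ by the exact function $\mathcal K$ of the mass, the axial vector and the magnetic field. Chapter 2 presents the model. In Chapter 3 we show that the zero modes occur at no more than two momenta $\pm p_*$ along the field. In Chapter 4 we show that $\mathcal K=p_*/|b_\parallel|$, and we find that (1.3) fails qualitatively once $\mathbf b$ and $\mathbf B$ are not parallel. Two longer arguments are left to the appendices.

We use $\hbar=c=1$ and the metric $\mathrm{diag}(1,-1,-1,-1)$. The sign of $\varepsilon^{\mu\nu\rho\sigma}$ is fixed by (1.2). Throughout, $m>0$ and $b=|\mathbf b|$.

## 2. Presentation of the model

### 2.1 The Hamiltonian in a uniform magnetic field

The Lagrangian is

$$\mathcal L=\bar\psi\left[\gamma^\mu(i\partial_\mu-eA_\mu-b_\mu\gamma_5)-m\right]\psi . \tag{2.1}$$

We use the chiral representation $\boldsymbol\alpha=\tau_3\boldsymbol\sigma$, $\gamma^0=\tau_1$, $\gamma_5=-\tau_3$, where the Pauli matrices $\tau_i$ act on chirality. With $\boldsymbol\Pi=\mathbf p-e\mathbf A$,

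$$H=\tau_3(\boldsymbol\sigma\cdot\boldsymbol\Pi-b_0)+\boldsymbol\sigma\cdot\mathbf b+m\tau_1 . \tag{2.2}$$

We choose the axes so that

$$\mathbf B=B\hat{\mathbf z},\qquad h\equiv 2eB>0,\qquad \mathbf b=(g,0,\beta),\quad g\ge0 . \tag{2.3}$$

Thus $\beta=b_\parallel$ and $g=b_\perp$. The momentum $\Pi_z=p$ is conserved, and $\Pi_x+i\Pi_y=\sqrt h\,a$ with $[a,a^\dagger]=1$. At fixed $p$ the Hamiltonian is a bounded perturbation of the massless Landau Hamiltonian, so its spectrum is discrete. Each level represents $eB\,dp/4\pi^2$ states per unit volume.

The identity $\tau_2H(\mathbf b)\tau_2=-H(-\mathbf b)$ shows that the spectrum is symmetric when $\mathbf b=0$. Combined with a rotation by $\pi$ about $\mathbf B$, it shows that $\beta\to-\beta$ reverses the spectrum. The vacuum charge is therefore odd in $\beta$, and we take $\beta>0$.

### 2.2 Two elementary cases

For $\mathbf b=0$ we have $H^2=(\boldsymbol\sigma\cdot\boldsymbol\Pi-b_0)^2+m^2$. Since $\|\boldsymbol\sigma\cdot\mathbf b\|=b$, every level satisfies

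$$|E|\ge m-b \tag{2.4}$$

for any $b_0$ and any $B$. There are no zero modes if $b<m$. Outside this case we set $b_0=0$, and we restore covariance in Section 4.1.

For $g=b_0=0$ the levels are

$$E=\beta\pm\sqrt{p^2+m^2},\qquad E=\pm\sqrt{\left(\beta\pm\sqrt{p^2+m^2}\right)^2+nh},\quad n\ge1 . \tag{2.5}$$

Only $\beta-\sqrt{p^2+m^2}$ can vanish. For $g\neq0$ all these levels are coupled.

## 3. Implications in quantum mechanics

### 3.1 Zero modes of the Landau problem with a tilted axial vector

From (2.2) we obtain $\{H,\tau_3\sigma_z\}=2(p+\beta\tau_3)$. A normalized zero mode therefore has $p=-\beta\langle\tau_3\rangle$. The mass term prevents it from having definite chirality, so $|p|<\beta$. We define

$$s=\beta+p>0,\qquad d=\beta-p>0 . \tag{3.1}$$

Let $g>0$. We use the Bargmann representation [17], in which $a^\dagger=z$, $a=\partial_z$, and states are entire functions that are square integrable with weight $e^{-|z|^2}$. As in Braak's solution of the Rabi model [18], the quantization condition will be the absence of singularities.

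Put $\sqrt h\,z=gt$. In the order $(R\!\uparrow,R\!\downarrow,L\!\uparrow,L\!\downarrow)$, write the spinor as $(u_1,\,v_1/g,\,-u_2,\,-v_2/g)$. The equation $H\psi=0$ becomes

$$\begin{aligned}
(1+t)v_1&=mu_2-su_1, & h\,\partial_tu_1&=-g^2u_1+sv_1+mv_2,\\
(1-t)v_2&=mu_1-du_2, & h\,\partial_tu_2&=g^2u_2-mv_1-dv_2 .
\end{aligned}\tag{3.2}$$

Eliminating $v_1$ and $v_2$, we find

$$h\,\partial_tu=\left[-g^2\sigma_3-\frac{P_+}{1+t}+\frac{P_-}{1-t}\right]u,\qquad
P_+=\begin{pmatrix}s^2&-sm\\-sm&m^2\end{pmatrix},\quad
P_-=\begin{pmatrix}m^2&-md\\-md&d^2\end{pmatrix}. \tag{3.3}$$

The exponents at $t=-1$ are $0$ and $-(s^2+m^2)/h$. Up to a factor, exactly one solution is holomorphic there. It is $u=\sum_n c_n(1+t)^n$, with

$$c_0=\begin{pmatrix}m\\ s\end{pmatrix},\qquad (nh+P_+)\,c_n=-g^2\sigma_3c_{n-1}+P_-\sum_{j=0}^{n-1}2^{\,j-n}c_j . \tag{3.4}$$

The series converges for $|1+t|<2$, so $U(p)=\sum_nc_n$ converges geometrically. The substitution $t\to-t$, $p\to-p$, $u_1\leftrightarrow u_2$ preserves (3.3) and gives the solution holomorphic at $t=1$. The two solutions are proportional exactly when their Wronskian at $t=0$ vanishes:

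$$W(p)\equiv U_1(p)U_1(-p)-U_2(p)U_2(-p)=0 . \tag{3.5}$$

In that case $u$ is entire. So are $v_1$ and $v_2$, because the right-hand sides of the algebraic equations in (3.2) vanish at $t=-1$ and $t=1$, respectively. The matrix in (3.3) is bounded at infinity, so these functions grow at most exponentially and belong to the domain of $H$.

Therefore, a zero mode exists if and only if $|p|<\beta$ and $W(p)=0$.

### 3.2 Reduction to a Riccati equation

To count the roots of $W$, we restrict (3.3) to $-1\le t\le1$ and use the variable $y=p-\beta t$, which runs from $s$ to $-d$. Both off-diagonal entries of the matrix in (3.3) equal $2my/(1-t^2)$. The difference of its diagonal entries is $-2b^2+2(m^2-y^2)/(1-t^2)$.

The off-diagonal entries are positive for $y>0$. Hence the solution (3.4) keeps both components positive down to $y=0$. The function $\phi_p(y)=\ln(u_1/u_2)$ is smooth on $[0,s]$ and obeys

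$$\mathcal E[\phi]\equiv h\phi'+\frac{R(y,\phi)}{q(y)}=\kappa,\qquad \phi_p(s)=\ln\frac ms , \tag{3.6}$$

where

$$R=m^2-y^2-2my\sinh\phi=(m-ye^{\phi})(m+ye^{-\phi}),\qquad q=\frac{(s-y)(d+y)}{2\beta},\qquad \kappa=\frac{2b^2}{\beta}. \tag{3.7}$$

The solution holomorphic at $t=1$ gives $-\phi_{-p}(-y)$ on $[-d,0]$. The condition for a zero mode is then

$$F\equiv\phi_p(0)+\phi_{-p}(0)=0 . \tag{3.8}$$

It is convenient to let $\kappa$ take any real value, which amounts to allowing $g^2\le0$ in (3.3).

Equation (3.6) has a comparison property. Let $f$ be continuously differentiable on $[0,s]$, and put $\delta=f-\phi_p$. Then

$$h\delta'=\mathcal E[f]-\kappa+\omega\delta,\qquad \omega=\frac{2my}{q}\,\frac{\sinh f-\sinh\phi_p}{f-\phi_p}\ge\frac{2my}{q}. \tag{3.9}$$

The function $\omega$ is not integrable at $y=s$, so $\delta\exp(-h^{-1}\int_0^y\omega)$ tends to zero there. Its derivative has the sign of $\mathcal E[f]-\kappa$. Consequently, $\mathcal E[f]\ge\kappa$ implies $f\le\phi_p$, and $\mathcal E[f]\le\kappa$ implies $f\ge\phi_p$. The conclusion is strict at $y$ if the hypothesis is strict somewhere in $(y,s)$.

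It follows that $F$ decreases strictly with $\kappa$. Linearizing (3.9) also gives $\partial_\kappa F<0$. Hence $F$ has at most one zero $\kappa=K(p)$, which is even in $p$ and smooth in all the parameters.

Now take a trial function $f$ on the whole interval $[-d,s]$, and apply the comparison to $f(y)$ and to $-f(-y)$. If $\mathcal E[f]\le\kappa$ everywhere, then $F\le0$. If $\mathcal E[f]\ge\kappa$ everywhere, then $F\ge0$. Thus $K$ exists as soon as one trial function has bounded $\mathcal E[f]$, and

$$\inf_y\mathcal E[f]\le K\le\sup_y\mathcal E[f] . \tag{3.10}$$

The inequalities are strict unless $\mathcal E[f]$ is constant. This is the analogue of Barta's bounds for a ground-state energy [19].

A useful trial function is given by

$$m\sinh f_0=-rp+\frac{r-1}{2}\,y,\qquad r\equiv\frac{m^2}{\beta^2-p^2}. \tag{3.11}$$

Substitution gives $R(y,f_0)=2\beta r\,q$, and so

$$\mathcal E[f_0]=2\beta r+\frac{h(r-1)}{2m\cosh f_0}. \tag{3.12}$$

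Hence $K$ exists for all $|p|<\beta$, and $K-2\beta$ has the sign of $r-1$. For $g=0$, where $\kappa=2\beta$, the condition $K=\kappa$ agrees with (2.5).

For $r\ge1$ and $p\ge0$, the function $f_0$ increases from $\ln(d/m)$ to $\ln(m/s)$, and $|\ln(m/s)|\le\ln(m/d)$. Thus $m\le m\cosh f_0\le(m^2+d^2)/2d$. We also have $m\cosh f_0\ge\beta$. This is clear if $s\le m$. If $s>m$, then $f_0<0$ and $m\cosh f_0\ge(m^2+s^2)/2s\ge\beta$. Therefore,

$$\frac{h(r-1)\,d}{m^2+d^2}\le K-2\beta r\le\frac{h(r-1)}{2\max(m,\beta)}\qquad(r\ge1,\ p\ge0). \tag{3.13}$$

### 3.3 The number of zero modes

In Appendix A we prove two properties that hold whenever $r>1$:

$$\phi'(y)>0\ \text{ on }(-d,s)\text{ for the solution with }\kappa=K,\qquad\qquad \frac{\partial K}{\partial p}>0\ \text{ for }p>0 . \tag{3.14}$$

Let $g>0$, so that $\kappa>2\beta$. Where $r\le1$ we have $K\le2\beta<\kappa$. Where $r>1$, $K$ increases strictly with $|p|$, and by (3.13) it diverges as $|p|\to\beta$.

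Therefore, the set $\{p:K(p)<\kappa\}$ is either empty or an interval $(-p_*,p_*)$. In the second case, $p_*$ is the only root of $W$ in $(0,\beta)$. In the first case $W$ has no root in $(0,\beta)$, and we define $p_*=0$. For $g=0$ we take $p_*=\sqrt{\max(\beta^2-m^2,0)}$, in accordance with (2.5).

We can also use the solution $\phi$ at a field $h$ as a trial function at a field $h'>h$. It gives $\mathcal E=K+(h'-h)\phi'>K$. By (3.10), $K$ increases strictly with the field wherever $r>1$. Hence, for $g>0$, $p_*$ decreases strictly with $B$ for as long as it is positive.

## 4. Radiative corrections in (3+1)D

### 4.1 Induction of the Chern–Simons term to all orders in the field

At one loop, the vacuum charge is $-e/2$ times the spectral asymmetry [20]. With a gauge-invariant cutoff $\Lambda$ on the energy,

$$\rho_\Lambda=-\frac e2\,\frac{eB}{4\pi^2}\int dp\,\mathcal A_\Lambda(p),\qquad
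\mathcal A_\Lambda(p)=\mathrm{Tr}\left[\mathrm{sgn}(H)\,\mathrm{erfc}(|H|/\Lambda)\right]. \tag{4.1}$$

We switch on the axial vector as $\lambda\mathbf b$, with $0\le\lambda\le1$, and follow the standard spectral-flow argument [20, 21]. At $\lambda=0$ the asymmetry vanishes. The derivative of $\mathrm{sgn}(E)\,\mathrm{erfc}(|E|/\Lambda)$ is $2\delta(E)-(2/\sqrt\pi\Lambda)e^{-E^2/\Lambda^2}$. Thus, whenever $H$ is invertible,

$$\mathcal A_\Lambda(p)=2n(p)-\frac{2}{\sqrt\pi\,\Lambda}\int_0^1d\lambda\,\mathrm{Tr}\left[\boldsymbol\sigma\cdot\mathbf b\;e^{-H(\lambda\mathbf b)^2/\Lambda^2}\right], \tag{4.2}$$

where $n(p)$ is the net number of levels that cross zero upwards.

We first evaluate the last term. Squaring (2.2) gives

$$H^2=(\boldsymbol\Pi+\tau_3\mathbf b-b_0\boldsymbol\sigma)^2+V,\qquad V=m^2-2b_0^2-e\,\boldsymbol\sigma\cdot\mathbf B+2m\tau_1\boldsymbol\sigma\cdot\mathbf b . \tag{4.3}$$

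Integration with $eB\,dp/4\pi^2$ turns the trace into the diagonal of the three-dimensional heat kernel. For an operator of the form (4.3), that diagonal is $(\Lambda^2/4\pi)^{3/2}[1-V/\Lambda^2+O(\Lambda^{-4})]$ [22]. For every $\lambda$ we have $\mathrm{tr}(\boldsymbol\sigma\cdot\mathbf b)=0$ and $\mathrm{tr}(\boldsymbol\sigma\cdot\mathbf b\,V)=-4e\,\mathbf b\cdot\mathbf B$. Hence

$$\lim_{\Lambda\to\infty}\rho_\Lambda=-\frac{e^2B}{4\pi^2}\int dp\,n(p)+\frac{e^2}{2\pi^2}\,\mathbf b\cdot\mathbf B . \tag{4.4}$$

The second term is independent of $m$ and exactly linear in $\mathbf b$ and $\mathbf B$.

We now determine $n$. By (4.2), this integer is continuous in $(p,\beta,g)$ wherever $H$ is invertible. It is therefore constant along any path without zero modes. At $g=0$, equation (2.5) gives $n=1$ if $p^2+m^2<\beta^2$ and $n=0$ if $p^2+m^2>\beta^2$. There are three cases.

- If $|p|\ge\beta$, we lower $g$ to zero. No zero mode is met, and $n=0$.
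- If $\kappa<K$, lowering $g$ to zero preserves this inequality. At the end $K>2\beta$, so $r>1$ and $n=0$.
- If $\kappa>K$, we first raise $g$, then raise $\beta$ to a value above $\sqrt{p^2+m^2}$, and finally lower $g$ to zero. The function $K$ is bounded on the second step, so $\kappa>K$ holds there if $g$ was raised enough. On the third step $K<2\beta\le\kappa$. Hence $n=1$.

By Section 3.3, $\int n\,dp=2p_*$. If $b<m$, equation (2.4) gives $n=0$ for any $b_0$.

The spatial current vanishes in this frame. Its transverse components are proportional to commutators $[H,\Pi_i]$, whose expectation value in an eigenstate is zero. Its longitudinal component is the integral of $\partial_p\mathrm{Tr}\,\Phi(H)$, with $\Phi(E)=-\int_{|E|}^\infty\mathrm{erfc}(x/\Lambda)\,dx$, and this trace tends to zero as $|p|\to\infty$.

A Pauli–Villars fermion of mass $M>b$ has $n=0$, so subtracting it removes exactly the second term of (4.4). The usual freedom to add a local term (1.1) proportional to $b_\mu$ is described by the constant $\zeta$. Therefore, the vacuum charge and current are given by (1.2) with

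$$\boxed{\;\eta_\mu=\frac{e^2}{2\pi^2}\,(\mathcal K-\zeta)\,b_\mu,\qquad \mathcal K=\frac{p_*}{|b_\parallel|}\;} \tag{4.5}$$

Here $p_*$ is the unique root of (3.5) in $(0,|b_\parallel|)$, or zero if there is none. The Pauli–Villars scheme has $\zeta=0$.

The result extends to crossed fields. Suppose that $\mathbf E\cdot\mathbf B=0$ and $\mathbf B^2>\mathbf E^2$, and that the projection of $b_\mu$ on the plane annihilated by $F_{\mu\nu}$ is spacelike. There is then a frame with $\mathbf E=0$ and $b_0=0$. We fill the Dirac sea and evaluate $\mathcal K$ in that frame. Since (1.2) is covariant, (4.5) holds in every frame.

Equation (4.5) has the form of (1.3), but it contains all orders in $b_\mu$ and in the field. For $b<m$ it gives $\mathcal K=0$, so no power of the field corrects the term found in [1]. For $\mathbf B\parallel\mathbf b$ it gives $\mathcal K=\mathcal K_0$, in agreement with [11].

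### 4.2 Dependence on the field strength

From now on $b>m$ and $g>0$. We write $k=\sqrt{b^2-m^2}$ and denote by $\theta$ the angle between $\mathbf b$ and $\mathbf B$. By Section 3.3, $\mathcal K$ decreases strictly with $B$ for as long as it is positive.

If $p_*>0$, then $2b^2/\beta=K(p_*)>2\beta r$, so $r(p_*)<b^2/\beta^2$. In the other direction, (3.13) gives $K\le2\beta r+h(r-1)/2\beta$ for $r\ge1$. Hence $K<\kappa$ whenever $r<(4b^2+h)/(4\beta^2+h)$. Using $r=m^2/(\beta^2-p^2)$, we obtain bounds valid at every field:

$$1-\frac{m^2}{b_\parallel^2}\,\frac{2b_\parallel^2+|eB|}{2b^2+|eB|}\;\le\;\mathcal K^2\;<\;1-\frac{m^2}{b^2}. \tag{4.6}$$

The two sides meet as $B\to0$. The coefficient of [6] is thus the weak-field limit of (4.5), and it is a strict upper bound in any tilted field.

The lower bound is also attained in strong fields. The upper bound in (4.6) keeps $d=\beta-p_*$ away from zero. If $p_*>0$, the first inequality in (3.13) then forces $r(p_*)-1=O(1/h)$. Hence

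$$\lim_{B\to\infty}\mathcal K^2=\max\left(1-\frac{m^2}{b_\parallel^2},\,0\right). \tag{4.7}$$

In a very strong field only the longitudinal part of $\mathbf b$ competes with the mass.

To find the first weak-field correction, we use the trial function $f_0+hf_1$, with

$$f_1=\frac{q\,[f_0'(y)-f_0'(0)]}{2my\cosh f_0}. \tag{4.8}$$

This function is smooth at $y=0$ and vanishes like $q$ at both ends. Therefore $\mathcal E[f_0+hf_1]=2\beta r+hf_0'(0)+O(h^2)$, uniformly in $y$. By (3.10),

$$K=2\beta r+\frac{h(r-1)}{2\sqrt{m^2+r^2p^2}}+O(h^2), \tag{4.9}$$

uniformly for $p$ in compact subsets of $(-\beta,\beta)$.

We now solve $K=\kappa$. At lowest order $r=b^2/\beta^2$ and $p=\beta k/b$, so that $m^2+r^2p^2=(b^4-m^2g^2)/\beta^2$. The first-order shift is $\delta r=-hg^2/(4\beta^2\sqrt{b^4-m^2g^2})$, and $\delta(p^2)=m^2\,\delta r/r^2$. At fixed $\theta\ne\pi/2$ this gives

$$\mathcal K=\sqrt{1-\frac{m^2}{b^2}}\left[1-\frac{|eB|\,m^2\sin^2\theta}{4\,(b^2-m^2)\,b\,\sqrt{b^2-m^2\sin^2\theta}}+O(B^2)\right]. \tag{4.10}$$

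The first nonlinear term of the induced charge is thus proportional to $(\mathbf b\cdot\mathbf B)|\mathbf B|$. It is not analytic at $\mathbf B=0$, so no expansion in powers of a constant external field can produce it.

### 4.3 Extinction of the induced term

By Section 3.3, $\mathcal K=0$ exactly when $K(0)\ge\kappa$. This never happens for $\beta\ge m$, because then $K(0)\le2\beta<\kappa$.

For $\beta<m$, $K(0)$ increases strictly with the field. By (3.13), it runs from $2m^2/\beta<\kappa$ to infinity. There is therefore a unique critical field $B_c$, given by $W(0)=0$, such that

$$\mathcal K>0\ \text{ for }B<B_c,\qquad \mathcal K=0\ \text{ for }B\ge B_c . \tag{4.11}$$

Setting $p=0$ and $K=\kappa$ in (3.13), we obtain

$$\frac{2m|b_\parallel|\,(b^2-m^2)}{m^2-b_\parallel^2}\le|eB_c|\le\frac{(m^2+b_\parallel^2)(b^2-m^2)}{m^2-b_\parallel^2}. \tag{4.12}$$

The ratio of these bounds tends to one as $|b_\parallel|\to m$. For $B>B_c$ there is no zero mode at any $p$, and the spectrum has a gap.

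We can also fix $b$ and $B$ and rotate the field. In Appendix B we prove that there is a unique $\beta_c\in(0,m)$ such that $\mathcal K=0$ exactly when $|b_\parallel|\le\beta_c$. As $B\to0$,

$$\beta_c=\sqrt{\frac{|eB|\,b}{\pi k}}\;\exp\left[-\frac{bk-m^2\,\mathrm{arccosh}(b/m)}{|eB|}\right]\bigl(1+O(B)\bigr). \tag{4.13}$$

Therefore, however weak the field, the unambiguous part of the induced term is absent in the wedge $|\cos\theta|\le\beta_c/b$. In particular, the limits $B\to0$ and $\theta\to\pi/2$ of $\mathcal K$ do not commute.

The mechanism is the internode tunnelling identified in [12–15]. For $k\ll m$, the numerator of the exponent in (4.13) tends to $2k^3/3m$, the tunnelling action of the two-band approximation. Equation (4.13) holds for every $b>m$.

## 5. Conclusion

We have obtained the one-loop Chern–Simons response to all orders in the axial vector and in a uniform magnetic field, for any angle between them. The regulator enters only through the constant already present in the linear response. The rest is fixed by one pair of zero modes, whose momentum is the unique positive root of a convergent series.

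For $b<m$, which includes the small backgrounds of particle physics, the field produces no correction. For $b>m$, the regime of Weyl semimetals, the known coefficient is exact only for parallel fields or in the limit $B\to0$. A tilted field lowers it monotonically, starting with a non-analytic term. If $|b_\parallel|<m$, a finite field removes its unambiguous part completely.

The calculation is restricted to one loop and to uniform fields of magnetic type. We have not treated parallel electric and magnetic fields. Nor have we treated $b\ge m$ with $|b_0|\ge|b_\parallel|$ and $b_0\neq0$, where the choice of vacuum state needs a separate discussion.

## Appendix A. Monotonicity of the zero-mode condition

We prove (3.14). Let $r>1$, $p\ge0$ and $\kappa=K(p)$, so that $\kappa>2\beta r>2\beta$. We write $\phi_\pm=\phi_{\pm p}$ and $q_\pm=[\beta^2-(y\mp p)^2]/2\beta$ for the two branches, defined on $0\le y\le\beta\pm p$. On each branch we set

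$$c=m\cosh\phi,\qquad \ell(y)=\int_0^y\frac{2c\,y}{hq}\,dy,\qquad D=\frac{hq\phi'}{y}.$$

The function $\ell$ increases from $0$ to $\infty$. From (3.6),

$$D=\frac{\kappa q-R}{y}=\frac Ny\pm\frac{\kappa p}{\beta}-\gamma y+2m\sinh\phi , \tag{A.1}$$

where $N=\kappa q(0)-m^2>0$ and $\gamma=\kappa/2\beta-1>0$ are the same on both branches. At the outer end of each branch $q=R=0$, so $D=0$.

**The solution increases.** Differentiating (A.1) gives

$$(e^{-\ell}D)'=-e^{-\ell}\left(\frac N{y^2}+\gamma\right)<0 .$$

Since $e^{-\ell}D$ vanishes at the outer end, $D>0$ in the interior. Also $h\phi'(0)=N/q(0)>0$. This proves the first statement of (3.14). It follows that $ye^{\phi_\pm}<m$, and hence $R>0$, before the outer end.

**A formula for $\partial_pK$.** In the variable $t$, the solution on the whole interval obeys

$$h\,\partial_t\phi=-\beta K+\frac{2R(p-\beta t,\phi)}{1-t^2}.$$

Let $\chi=\partial_p\phi$ at fixed $t$, and let $Y=y+m\sinh\phi$. Differentiation gives

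$$h\,\partial_t(e^{-\ell}\chi)=-\beta e^{-\ell}\left(\partial_pK+\frac{2Y}{q}\right).$$

The function $\chi$ is bounded, and $e^{-\ell}$ vanishes at both ends. We integrate, reflect the part with $y<0$, and use $\ell$ as the variable on each branch:

$$\partial_pK\int_{-d}^se^{-\ell}dy=h\int_0^\infty e^{-\ell}\,(T_--T_+)\,d\ell,\qquad T(y,\phi)=\frac{1}{m\cosh\phi}+\frac{\tanh\phi}{y}. \tag{A.2}$$

Here $T_\pm=T(y_\pm(\ell),\phi_\pm(\ell))$. It remains to show that $T_->T_+$ for $p>0$.

**Comparison at equal $y$.** On $(0,d)$ we have $q_+-q_-=2py/\beta>0$ and $R(y,\phi_+)>0$. Thus $\phi_+$, inserted in the equation of the minus branch, gives $\mathcal E>\kappa$. By (3.9), $\phi_+<\phi_-$ on $[0,d)$.

Since $\phi_+(0)=-\phi_-(0)$, we have $\phi_-(0)>0$. Both functions increase, so $|\phi_+|\le\phi_-$ on $[0,d)$. Hence $\ell_+(y)<\ell_-(y)$ for $0<y<d$, that is,

$$y_+(\ell)>y_-(\ell)\qquad(\ell>0). \tag{A.3}$$

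**Comparison at equal $\phi$.** We claim that

$$\phi_+(\ell)<\phi_-(\ell). \tag{A.4}$$

This is immediate where $\phi_+(\ell)\le\phi_-(0)$. It remains to consider values of $\phi$ in $I=(\phi_-(0),\ln(m/s))$, if this interval is not empty. On $I$ we use $\phi$ as the variable for both branches. The previous step gives $y_+(\phi)>y_-(\phi)$. Moreover,

$$\frac{d\ell}{d\phi}=\frac{2c}{D},\qquad
\frac{dD}{d\phi}=2c-\left(\frac N{y^2}+\gamma\right)\frac{hq}{yD},\qquad
\frac{\kappa q}{y}=D+\frac{m^2}{y}-y-2m\sinh\phi .$$

Suppose that $D_+=D_-$ at some point of $I$. The third relation gives $q_+/y_+<q_-/y_-$ there. The second then gives $d(D_+-D_-)/d\phi>0$.

Near the upper end of $I$, however, $D_+\to0$ while $D_-$ stays positive. So $D_+-D_-$ is negative there, and at its largest zero its derivative could not be positive. Hence it has no zero, and $D_+<D_-$ throughout $I$.

By the first relation, $\ell_+-\ell_-$ increases on $I$. It is positive at the lower end, where $\ell_-=0$. Thus $\ell_+(\phi)>\ell_-(\phi)$, which proves (A.4).

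**Comparison of $T$.** We have

$$\partial_\phi T=\frac{m-y\sinh\phi}{my\cosh^2\phi}.$$

At $y=y_-$ this is positive for all $\phi\le\phi_-$, because $y_-e^{\phi_-}<m$. If $\phi_+\ge0$, equations (A.3) and (A.4) give

$$T(y_+,\phi_+)\le T(y_-,\phi_+)<T(y_-,\phi_-).$$

If $\phi_+<0$, then $T_+<1/m=T(y_-,0)<T_-$. Therefore the right-hand side of (A.2) is positive, and $\partial_pK>0$.

## Appendix B. The critical angle

Let $p=0$, $0<\beta<m$ and $\kappa=K(0)$. The solution $\phi$ is odd and increasing, so $y\sinh\phi>0$ for $y\ne0$.

For $\tilde\beta>\beta$ we use the trial function $f(\tilde y)=\phi(y)$, with $\tilde y=\tilde\beta y/\beta$. Since $R(\tilde y,\phi)<R(y,\phi)$ for $y\neq0$, we find

$$\tilde\beta\,\mathcal E[f]=h\beta\phi'+\frac{2R(\tilde y,\phi)}{1-t^2}<\beta K(0).$$

By (3.10), $\beta K(0)/2$ decreases strictly with $\beta$. At $\beta=m$ it equals $m^2$.

Now put $b^2=\beta K(0)/2$, $t=\tanh x$ and $w=e^\phi$. For $x\ge0$, $w$ decreases from $1$ to $\beta/m$. Equation (3.6) becomes

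$$\frac{d}{dx}\left(we^{2\Theta/h}\right)=-\frac{2m\beta}{h}\,(1-w^2)\,e^{2\Theta/h}\tanh x , \tag{B.1}$$

where

$$\Theta=\Theta_0+\beta^2(x-\tanh x),\qquad \Theta_0=b^2\tanh x-m^2x .$$

Since $\beta<m$, we have $\Theta\to-\infty$ as $x\to\infty$. Integration gives the exact relation

$$1=\frac{2m\beta}{h}\int_0^\infty(1-w^2)\,e^{2\Theta/h}\tanh x\,dx . \tag{B.2}$$

If $b^2$ stayed bounded as $\beta\to0$, the right-hand side would tend to zero. Hence $\beta K(0)/2$ decreases from $\infty$ to $m^2$ on $(0,m)$. For each $b>m$ it equals $b^2$ at exactly one point $\beta_c$, and $K(0)\ge\kappa$ holds exactly for $\beta\le\beta_c$.

We now fix $b$, set $\beta=\beta_c$ and let $h\to0$. The function $\Theta_0$ has a single maximum, at $x_0=\mathrm{arccosh}(b/m)$, where

$$\tanh x_0=\frac kb,\qquad \Theta_0(x_0)=bk-m^2x_0,\qquad \Theta_0''(x_0)=-\frac{2m^2k}{b}.$$

By (B.1), $w\le e^{-2\Theta/h}\le e^{-2\Theta_0/h}$. Since $w$ decreases, it is exponentially small for all $x\ge x_0/2$.

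Inserting this and $\Theta\ge\Theta_0$ in (B.2), we see that $\beta_c$ is exponentially small in $1/h$. We may therefore replace $\Theta$ by $\Theta_0$ and $1-w^2$ by $1$, with an exponentially small relative error. Laplace's method then gives

$$1=\frac{2\beta_c}{h}\sqrt{\frac{\pi kh}{2b}}\;e^{2\Theta_0(x_0)/h}\,\bigl(1+O(h)\bigr).$$

With $h=2eB$, this is (4.13).

## References

[1] D. M. de Oliveira, *Quebra da Simetria de Lorentz na Eletrodinâmica Quântica*, M.Sc. dissertation, Universidade de São Paulo (2010), arXiv:1007.0999.

[2] D. Colladay and V. A. Kostelecký, Phys. Rev. D **55**, 6760 (1997); **58**, 116002 (1998).

[3] S. M. Carroll, G. B. Field and R. Jackiw, Phys. Rev. D **41**, 1231 (1990).

[4] R. Jackiw and V. A. Kostelecký, Phys. Rev. Lett. **82**, 3572 (1999).

[5] S. Coleman and S. L. Glashow, Phys. Rev. D **59**, 116008 (1999).

[6] M. Pérez-Victoria, Phys. Rev. Lett. **83**, 2518 (1999), arXiv:hep-th/9905061.

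[7] J.-M. Chung, arXiv:hep-th/9905095.

[8] A. G. Grushin, Phys. Rev. D **86**, 045001 (2012).

[9] V. A. Kostelecký, R. Lehnert, N. McGinnis, M. Schreck and B. Seradjeh, arXiv:2112.14293.

[10] Yu. A. Sitenko and K. Yu. Rulik, Eur. Phys. J. C **28**, 405 (2003).

[11] A. A. Zyuzin and A. A. Burkov, Phys. Rev. B **86**, 115133 (2012), arXiv:1206.1868.

[12] P. Kim, J. H. Ryoo and C.-H. Park, arXiv:1707.01103.

[13] C.-K. Chan and P. A. Lee, arXiv:1708.06472.

[14] D. R. Saykin, K. S. Tikhonov and Ya. I. Rodionov, arXiv:1711.00684.

[15] G. Bednik, K. S. Tikhonov and S. V. Syzranov, arXiv:1912.02284.

[16] *Breakdown of chiral anomaly and emergent phases in Weyl semimetals under orbital magnetic fields*, arXiv:2511.17412.

[17] V. Bargmann, Commun. Pure Appl. Math. **14**, 187 (1961).

[18] D. Braak, Phys. Rev. Lett. **107**, 100401 (2011).

[19] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

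[20] A. J. Niemi and G. W. Semenoff, Phys. Rep. **135**, 99 (1986).

[21] M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Camb. Phil. Soc. **79**, 71 (1976).

[22] D. V. Vassilevich, Phys. Rep. **388**, 279 (2003).
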